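\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\title{A short proof of the Li--Lin--Peng bound\\ for quadrilateral versus books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B_n=K_2+\overline{K_n}$ be the book with $n$ pages. Li, Lin and Peng proved that $r(C_4,B_{(m-1)^2+(t-2)})\le m^2+t$ whenever $m\ge4$ and $0\le t\le m-1$, and deduced infinitely many exact values of $r(C_4,B_n)$. We give a self-contained proof of their bound in less than a page, with no case analysis. It counts the paths of length two that start at one suitably chosen vertex. The equality case of this count, together with the Friendship Theorem, extends the bound to $t=m$. Hence $r(C_4,B_{q^2-q-1})=q^2+q$ for every prime power $q\ge4$.
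\end{abstract}

\section{Introduction}

The {\it Ramsey number} $r(H_1,H_2)$ is the least $N$ for which every $H_1$-free graph of order $N$ has a copy of $H_2$ in its complement. Here $H_1$ will be the quadrilateral $C_4$, and $H_2$ will be the book $B_n$, formed by joining both ends of an edge to $n$ further vertices.

The study of $r(C_4,B_n)$ grew out of the corresponding problem for stars. Put $g(n)=n+\lceil\sqrt n\,\rceil+1$. For $n\ge2$, Parsons \cite{TP75} proved that $r(C_4,K_{1,n})\le g(n)$, and Faudree, Rousseau and Sheehan \cite{FRS78} obtained
\[
r(C_4,B_n)\le g(g(n)).
\]
For a long time, exact values were available only for $n\le14$; they are collected in \cite[Table 1]{LLP}. The first infinite family is due to Li, Lin and Peng \cite{LLP}. Their main result is the following bound, which they stated for $m\ge4$.

\begin{theorem}\label{main}
If $m\ge3$ and $0\le t\le m-1$ are integers, then
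\[
r(C_4,B_{(m-1)^2+(t-2)})\le m^2+t.
\]
\end{theorem}

Later, Boza and Radziszowski \cite{BR} showed that $r(C_4,B_n)\le g(r(C_4,K_{1,n}))$. Dou, Li, Lin and Peng \cite{DLLP} found an analogue of Theorem \ref{main} for books whose spine has at least three vertices, valid for large $m$ and $t\le(1-\varepsilon)m$. We know of no earlier proof of Theorem \ref{main} besides the original one, and the purpose of this note is to give a much shorter one.

\medskip
\noindent{\bf Remark.} The proof in \cite{LLP} fixes a vertex $v$ of degree $m$ and compares two estimates for the number of vertices at distance more than two from $v$. It branches on $t$, on the degrees and the number of edges in $N(v)$, and on the parity of $m$, and it invokes two bounds of Parsons. We keep its two opening observations (Claims \ref{mindeg} and \ref{adj} below) and prove them directly. The new step is to count from a suitable {\it neighbor} of $v$. One inequality then replaces the rest of the argument, and no outside result is needed.

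\medskip
That inequality leaves no slack when $t=m$, and its equality case gives one more value of $t$.

\begin{theorem}\label{next}
If $m\ge3$, then $r(C_4,B_{m^2-m-1})\le m^2+m$.
\end{theorem}

These bounds are attained by graphs that go back to Parsons \cite{TP76} and to Zhang, Chen and Cheng \cite{ZC17}. For $t\le q-1$ the next statement is \cite[Theorems 2 and 3]{LLP}. For $t=q$ the lower bound is recorded in \cite{DLLP}, while the upper bound appears to be new.

\begin{theorem}\label{exact}
Let $q\ge4$ be a prime power. Put $k=0$ if $q$ is even, $k=\frac{q-1}2$ if $q\equiv1\pmod4$, and $k=\frac{q+1}2$ if $q\equiv3\pmod 4$. For $k\le t\le q$ with $t\ne k+1$,
\[
r(C_4,B_{(q-1)^2+(t-2)})=q^2+t.
\]
\end{theorem}

The values $t=q-1$ and $t=q$ are always allowed.

\begin{corollary}
Every prime power $q\ge4$ satisfies $r(C_4,B_{q^2-q-2})=q^2+q-1$ and $r(C_4,B_{q^2-q-1})=q^2+q$.
\end{corollary}

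All graphs are finite and simple. We write $N(v)$ for the neighborhood of $v$, $d(v)$ for its degree, and $N[v]$ for $N(v)\cup\{v\}$. As usual, $\delta(G)$ is the minimum degree of $G$, $\overline G$ is its complement, and $G[X]$ is the subgraph induced by $X$.

Section 2 contains the entire proof of Theorem \ref{main}. The two supplementary theorems are proved in Section 3, and Section 4 discusses larger $t$.

\section{Proof of Theorem \ref{main}}

We begin with two standard facts. For a similar use of the second in the Tur\'an problem for $C_4$, see \cite{FKNW}.

\begin{proposition}\label{count}
If $u$ is a vertex of a $C_4$-free graph $G$, then every component of $G[N(u)]$ has at most two vertices, and
\begin{equation}\label{paths}
|V(G)|\ge1+\sum_{x\in N(u)}(d(x)-1).
\end{equation}
\end{proposition}
{\bf Proof.} A path on three vertices of $N(u)$ would form a $C_4$ with $u$. Also, no other vertex has two common neighbors with $u$, so the sets $N(x)\setminus\{u\}$ for $x\in N(u)$ are disjoint subsets of $V(G)\setminus\{u\}$. \hfill$\Box$

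\medskip
\noindent{\bf Assumption:} Let $m\ge3$ and $0\le t\le m$, and let $G$ be a $C_4$-free graph of order $m^2+t$ with no $B_{(m-1)^2+(t-2)}$ in $\overline G$.

\medskip
Two distinct non-adjacent vertices $x,y$ of $G$ have $m^2+t-2-|N(x)\cup N(y)|$ common neighbors in $\overline G$. This number is at most $(m-1)^2+t-3$, so
\begin{equation}\label{union}
|N(x)\cup N(y)|\ge2m.
\end{equation}

\begin{claim}\label{mindeg}
The minimum degree of $G$ is $m$.
\end{claim}
{\bf Proof.} By \eqref{paths}, a $C_4$-free graph of minimum degree greater than $m$ has at least $m^2+m+1$ vertices. So every nonempty subgraph of $G$ has minimum degree at most $m$. Choose $v$ with $d(v)=\delta(G)\le m$, and then a vertex $w$ of degree at most $m$ in the nonempty graph $G-N[v]$. By \eqref{union}, $2m\le|N(v)\cup N(w)|\le\delta(G)+m$. \hfill$\Box$

\medskip
Call a vertex {\it small} if its degree is $m$, and {\it large} if its degree is at least $m+1$.

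\begin{claim}\label{adj}
Two small vertices with a common neighbor are adjacent.
\end{claim}
{\bf Proof.} The union of their neighborhoods has fewer than $2m$ vertices, so this follows from \eqref{union}. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} We show that the Assumption forces $t=m$. Let $v$ be a small vertex. As $m\ge3$, the graph $G[N(v)]$ has at least two components by Proposition \ref{count}, and at most one of them contains a small vertex by Claim \ref{adj}. Choose $u$ in a component that has no small vertex.

Then $u$ is large. Moreover, $v$ is the only small neighbor of $u$, since any other would be adjacent to $v$ by Claim \ref{adj} and would therefore lie in the component of $u$. Now \eqref{paths} gives
\begin{equation}\label{final}
m^2+t\ \ge\ 1+(m-1)+(d(u)-1)m\ \ge\ m^2+m.
\end{equation}
So no such graph $G$ exists for $t\le m-1$. \hfill$\Box$

\section{Proofs of Theorem \ref{next} and Theorem \ref{exact}}

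\subsection{Proof of Theorem \ref{next}}

We need the Friendship Theorem, which also serves to exclude an equality case in \cite{BR,DLLP}.

\begin{lemma}[Erd\H os, R\'enyi and S\'os \cite{ERS}]\label{friend}
If any two distinct vertices of a finite graph have exactly one common neighbor, then some vertex is adjacent to all the others.
\end{lemma}

Suppose that $G$ satisfies the Assumption with $t=m$. Let $v$ be any small vertex, and let $u$ be any vertex in a component of $G[N(v)]$ with no small vertex. We saw that such a vertex exists, and now \eqref{final} holds with equality. Thus $d(u)=m+1$ and \eqref{paths} is tight, which means that $u$ has a common neighbor with every other vertex. In particular, every edge at $u$ lies in a triangle. Hence the component of $u$ in $G[N(v)]$ has two vertices. Also $G[N(u)]$ is a perfect matching, so $m$ is odd.

Since $|N(v)|=m$ is odd, $G[N(v)]$ has an isolated vertex. This vertex is small by the previous paragraph, and it is the only small neighbor of $v$ by Claim \ref{adj}. Therefore every small vertex has a small neighbor, and no triangle contains two small vertices. By Claim \ref{adj} again, the neighborhoods of the small vertices are pairwise disjoint. They also cover the large vertices, because \eqref{paths} applied to a large vertex with no small neighbor would give $|V(G)|>m^2+m$. So they partition $V(G)$, and there are exactly $m+1$ small vertices.

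Join a new vertex to all the small vertices. The resulting graph is $C_4$-free, has order $m^2+m+1$, and has minimum degree $m+1$. Hence it is $(m+1)$-regular and \eqref{paths} is tight at each of its vertices. Any two of its vertices thus have exactly one common neighbor, contrary to Lemma \ref{friend}. \hfill$\Box$

\subsection{Proof of Theorem \ref{exact}}

Theorems \ref{main} and \ref{next} give the upper bound. For the lower bound it suffices to find a $C_4$-free graph of order $q^2+t-1$ with minimum degree at least $q$. Indeed, two non-adjacent vertices of such a graph have at most
\[
(q^2+t-1)-2-(2q-1)=(q-1)^2+t-3
\]
common non-neighbors. The graphs below are essentially those of \cite{LLP,TP76,ZC17}, and we verify their properties for completeness. We use the standard dot product over the field $F_q$.

\medskip
{\bf Case 1} \; $q$ is even.

\medskip
The vertices of the polarity graph \cite{Br66,ERS} are the $q^2+q+1$ one-dimensional subspaces of $F_q^3$, two distinct ones being adjacent when they are orthogonal. Exactly one vertex is orthogonal to two given vertices, so there is no $C_4$. Self-orthogonal vertices, called {\it absolute}, have degree $q$, and the others have degree $q+1$. An absolute vertex $w$ lies in no triangle, because the only vertex orthogonal to both $w$ and a neighbor of $w$ is $w$ itself. Since $x\cdot x=(x_1+x_2+x_3)^2$, the absolute vertices are precisely the neighbors of the non-absolute vertex $z=\langle1,1,1\rangle$. In particular, no two of them are adjacent.

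If $t=0$, delete $N[z]$. If $2\le t\le q$, delete an absolute vertex $w$ together with $q+1-t$ vertices of $N(w)\setminus\{z\}$. Either way, $q^2+t-1$ vertices remain, and each of them loses at most one neighbor. A remaining absolute vertex loses none, as its only common neighbor with $w$ is $z$. So all degrees are at least $q$.

\medskip
{\bf Case 2} \; $q$ is odd.

\medskip
Let $H$ be the graph on $F_q^2\setminus\{0\}$ in which distinct $x,y$ are adjacent when $x\cdot y=1$. The lines through the origin divide $V(H)$ into $q+1$ {\it classes} of size $q-1$. Write $L^\perp$ for the class orthogonal to $L$. Two vertices have at most one common neighbor, and none if they are in the same class. A vertex of $L$ has at most one neighbor in each class, and none in $L^\perp$.

The vertices with $x\cdot x=1$ have degree $q-1$, and the others have degree $q$. The equation $x\cdot x=1$ has $q-(-1)^{(q-1)/2}=2k$ solutions \cite[Lemma 6.24]{LN}, and these lie in exactly $k$ classes, which we call {\it special}. The rotation $(a,b)\mapsto(-b,a)$ shows that the special classes come in pairs $\{L,L^\perp\}$. At least four classes are not special and at most two are self-orthogonal, so there is a non-special class $K$ with $K\ne K^\perp$.

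Build a forest $T$ on $t$ of the classes as follows. Start with the $k/2$ special pairs as edges. If $t$ is odd, so that $t\ge k+3$, add a path $K^\perp,K,M$, where $M$ is another non-special class. Complete $T$ with disjoint edges on unused classes. Now take the disjoint union of $H$ and $T$, and join each vertex $L$ of $T$ to the $q-1$ members of the class $L$. For each edge $LL'$ of $T$, delete all edges of $H$ between $L$ and $L'$.

The resulting graph has $q^2+t-1$ vertices, and those of $T$ have degree at least $q$. A member of a class used in $T$ gains one neighbor and loses at most one, and it loses none if its class is special. The other vertices keep degree $q$. So all degrees are at least $q$.

Finally, each vertex of $H$ has at most one neighbor in $T$, and neither $H$ nor $T$ contains a $C_4$. So a $C_4$ would meet $T$ in a single vertex or in a single edge $LL'$. The former requires two members of a class with a common neighbor in $H$, and the latter requires a surviving edge between the classes $L$ and $L'$. Both are impossible. \hfill$\Box$

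\section{Concluding remarks}

The hypothesis $m\ge3$ is what makes $G[N(v)]$ disconnected. It cannot be dropped from Theorem \ref{next}, since $r(C_4,B_1)=7$. Also, the bound $m^2+t$ fails for $m=3$ and $t=m+2$, since $r(C_4,B_7)=16$. Our argument does not decide the intermediate value $t=m+1$.

\begin{problem}
Is $r(C_4,B_{m^2-m})\le m^2+m+1$ for every $m\ge3$?
\end{problem}

The answer is yes for $m=3$ and $m=4$, as $r(C_4,B_6)=13$ and $r(C_4,B_{12})=21$. All of these small values are listed in \cite[Table 1]{LLP}.

\end{document}
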